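\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharper power savings for the Brown--Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,v,e)$ be the largest size of an $n$-vertex $3$-uniform hypergraph in which no $e$ edges span at most $v$ vertices. Janzer, Methuku, Milojevi\'c and Sudakov proved that $f(n,e+\lfloor\log_2e\rfloor+38,e)=O(n^{2-\eps})$ for some $\eps=\eps(e)>0$. We strengthen this in two ways. First, we show that $f(n,e+\lceil\log_2e\rceil+2,e)=O(n^{2-1/e})$. When $e$ is a power of two, this is a power saving exactly at the S\'ark\"ozy--Selkow bound. Second, for almost every $\eps\in(0,1)$, including every algebraic irrational, we show that the least $v$ with $f(n,v,e)=O(n^{2-\eps})$ is $(1+\eps)e+O_\eps(1)$. The error term does not grow with $e$, and for typical $\eps$ it is at most $\log_2(1/\eps)+O(1)$. A bounded error term holds in every uniformity, and it implies that the exponent in the probabilistic lower bound of Brown, Erd\H{o}s and S\'os is correct up to $O(1/e)$ for most $v$.
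\end{abstract}

\section{Introduction}

A hypergraph with many edges must contain small pieces which are unusually dense, and it is a basic problem to decide how dense these pieces are. We call a hypergraph a \emph{$(v,e)$-configuration} if it has at least $e$ edges and at most $v$ vertices. Let $f_r(n,v,e)$ be the largest number of edges in an $r$-uniform hypergraph ($r$-graph) on $n$ vertices with no $(v,e)$-configuration, and put $f=f_3$. This function was introduced by Brown, Erd\H{o}s and S\'os \cite{BES1,BES2}. They showed by a probabilistic argument that, for $v>r$ and $e\ge2$,
\begin{equation}\label{eq:lower}
f_r(n,v,e)=\Omega\big(n^{(re-v)/(e-1)}\big).
\end{equation}
In particular, $f(n,e+2,e)=\Omega(n^2)$. The Brown--Erd\H{o}s--S\'os conjecture asserts that $f(n,e+3,e)=o(n^2)$ for all $e\ge3$, and the case $e=3$ is the theorem of Ruzsa and Szemer\'edi \cite{RS}. For general $e$, S\'ark\"ozy and Selkow \cite{SaSe} proved that $f(n,e+\lfloor\log_2e\rfloor+2,e)=o(n^2)$. Building on work of Solymosi and Solymosi \cite{SoSo}, Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} reduced the number of vertices to $e+O(\log e/\log\log e)$.

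These results rely on regularity methods, and they save only a very slowly growing factor over $n^2$. Gowers and Long predicted that one more vertex is enough to save a power of $n$.

\begin{conjecture}[Gowers and Long \cite{GL}]\label{conj:GL}
For every $e\ge3$ there is $\eps>0$ such that $f(n,e+4,e)=O(n^{2-\eps})$.
\end{conjecture}

The extra vertex is needed, since $f(n,e+3,e)\ge n^{2-o(1)}$ for $3\le e\le11$. This follows from constructions of Ruzsa and Szemer\'edi \cite{RS}, of Ge and Shangguan \cite{GS}, and of Kong, Shangguan and Wang \cite{KSW}. The starting point of this paper is the following approximate form of the conjecture.

\begin{theorem}[Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS}]\label{thm:JMMS}
For every $e\ge3$ there is $\eps>0$ such that $f(n,e+\lfloor\log_2e\rfloor+38,e)=O(n^{2-\eps})$.
\end{theorem}

The proof in \cite{JMMS} takes $\eps<e^{-5}$. Our first result improves both the number of vertices and the saving.

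\begin{theorem}\label{thm:main}
For every $e\ge3$,
\[
f\big(n,e+\lceil\log_2e\rceil+2,e\big)=O(n^{2-1/e}).
\]
More generally, $f(n,e+\lceil e/2^j\rceil+j+1,e)=O(n^{2-2^{-j}})$ for every integer $j\ge0$ with $2^j<e$.
\end{theorem}

The number of vertices in the first bound equals that of S\'ark\"ozy and Selkow when $e$ is a power of two, and it is larger by one otherwise. By the lower bounds above, it is best possible for $e=3$ and $e=4$. In particular, the ceiling cannot be replaced by a floor for all $e$.

Next we ask how many vertices are needed for a prescribed saving $\eps$. By \eqref{eq:lower}, the bound $f(n,v,e)=O(n^{2-\eps})$ requires $v\ge(1+\eps)e+2-\eps$. The theorems above suggest that one might have to exceed this by a logarithm of $e$. We show that, for almost every $\eps$, the logarithm stops growing once $e$ passes $1/\eps$. Let $\|x\|$ denote the distance from $x$ to the nearest integer, and put
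\[
\kappa(x)=\inf_{q\in\mathbb N}\,q^{3/2}\|qx\|.
\]
For $\tau>0$, the set of $x\in[0,1]$ with $\kappa(x)<\tau$ has measure at most $\sum_q2\tau q^{-3/2}<6\tau$. Hence $\kappa(x)>0$ for almost every $x$. By Roth's theorem \cite{Roth}, this also holds for every algebraic irrational.

\begin{theorem}\label{thm:saving}
Let $0<\eps<1$, let $j=\lfloor\log_2(1/\eps)\rfloor$, and suppose that $\kappa=\kappa(2^j\eps)>0$. Then $f(n,v,e)=O(n^{2-\eps})$ whenever $e\ge3$ and
\[
v\ge(1+\eps)e+j+2+12/\kappa .
\]
\end{theorem}

Thus, for almost every $\eps$, the least $v$ with $f(n,v,e)=O(n^{2-\eps})$ is $(1+\eps)e+O_\eps(1)$. Moreover, in each interval $(2^{-j-1},2^{-j})$, all but a $\gamma$-proportion of the values of $\eps$ require only $v\ge(1+\eps)e+\log_2(1/\eps)+2+72/\gamma$, simultaneously for all $e$.

A bounded error term is available in every uniformity and at almost every exponent.

\begin{theorem}\label{thm:general}
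Let $r\ge2$ and $1<\alpha<r$, and suppose that $\kappa(\alpha)>0$. Then $f_r(n,v,e)=O(n^\alpha)$ whenever $e\ge2$ and
\[
v\ge(r-\alpha)e+r+12/\kappa(\alpha).
\]
\end{theorem}

This is tight up to the additive constant, because \eqref{eq:lower} shows that $v\ge(r-\alpha)e+\alpha$ is necessary. It also locates the exponent of $f_r(n,v,e)$ for most pairs $(v,e)$.

\begin{corollary}\label{cor:most}
For all $r\ge2$ and $\gamma>0$ there is $K$ with the following property. For every $e\ge2$, all but at most $\gamma e$ of the integers $v$ with $r<v\le(r-1)e$ satisfy
\[
\Omega\big(n^{\frac{re-v}{e-1}}\big)\le f_r(n,v,e)\le O\big(n^{\frac{re-v}{e-1}+\frac Ke}\big).
\]
\end{corollary}

The closest earlier results at irrational exponents are due to Janzer, Sudakov and Tomon \cite{JST} for graphs and to Kuang and Wang \cite{KW} for $r\ge3$. For each fixed $\delta>0$, they show that $n^\alpha$ edges force a subgraph $F$ of bounded size with $v(F)\le(r-\alpha+\delta)e(F)$. Theorem~\ref{thm:general} replaces the linear error term by a constant, and it prescribes the number of edges. For graphs and rational $\alpha$, arbitrarily large subgraphs with a constant error term arise from the rooted trees of Bukh and Conlon \cite{BC}.

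We do not settle Conjecture~\ref{conj:GL}, and we do not lower the coefficient of $\log_2e$ in Theorem~\ref{thm:JMMS}. In Section~\ref{sec:remarks} we show that $\lceil\log_2e\rceil+2$ is the exact limit of the kind of gluing used here.

\subsection{Proof overview and notation}

The \emph{deficiency} of a hypergraph $F$ is $\Delta(F)=v(F)-e(F)$. For $U\subseteq V(F)$ we write $\Delta(U)=\Delta(F[U])$. Subgraphs may have isolated vertices. An \emph{embedding} of $F$ in $\cH$ is an injection $V(F)\to V(\cH)$ which maps edges to edges. A family of embeddings of $F$ is a \emph{sunflower} with \emph{core} $U\subsetneq V(F)$ if its members agree on $U$ and map $V(F)\setminus U$ to pairwise disjoint sets, the \emph{petals}. Implicit constants in bounds involving $n$ may depend on every parameter except $n$.

The proof of Theorem~\ref{thm:main} follows the doubling scheme of \cite{JMMS}. One repeatedly glues two copies of a hypergraph along an independent set, which doubles the number of edges and adds one to the deficiency. If the two copies usually overlap in further vertices, then there is a sunflower whose petals do not increase the deficiency. In \cite{JMMS}, the result is trimmed to exactly $e$ edges by deleting vertices of degree one, and this requires a large initial hypergraph. We keep track of an ordering of the edges in which every edge after the first brings at most one new vertex. This lets us stop at any number of edges, so the doubling can start from a single edge.

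For Theorems~\ref{thm:saving} and~\ref{thm:general}, the relevant quantity is $\Delta_\theta(F)=v(F)-\theta e(F)$, where the host has $n^{r-\theta}$ edges. We want to enlarge $F$ repeatedly while the increments of $\Delta_\theta$ form a convergent series. At each stage we regard the copies of a hypergraph, with some vertices fixed, as the edges of an auxiliary bipartite graph with $n^a$ vertices and degrees about $n^b$. Let $t=\lceil a/b\rceil$, and consider the paths of length $t+1$ between two suitable vertices. Joining the first edge of each such path to its last edge gives a new auxiliary graph, with $n^b$ vertices and degrees about $n^{tb-a}$. Fixing the two vertices costs only $2a$. The map $(a,b)\mapsto(b,tb-a)$ is a form of Euclid's algorithm, and a Diophantine condition makes the total cost finite.

For $t=2$, this step is the one behind the reduction theorem of Erd\H{o}s and Simonovits \cite{ES}. For general $t$, it is modelled on the operation used by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{Rational} for the rational exponents conjecture, which subdivides edges and adds two roots. We run it indefinitely at an irrational exponent, and we keep pieces from all the earlier stages in order to reach exactly $e$ edges.

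\medskip
\noindent\textbf{Organisation of the paper.} Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining results in Section~\ref{sec:general}. Each of these sections first constructs the hypergraphs we look for and then finds them in the host. Section~\ref{sec:remarks} discusses the limits of the method.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Construction of admissible hypergraphs}

The notion of a good set, and the way in which good sets are passed from one hypergraph to the next, are taken from \cite{JMMS}. The additional ingredient is the growth order.

\begin{definition}
Let $F$ be a $3$-graph and let $A\subseteq V(F)$ be independent. The set $A$ is \emph{good} if $\Delta(U)\ge|A|+1$ for every $U\supsetneq A$. A \emph{growth order} for $A$ is an ordering $f_1,\dots,f_m$ of $E(F)$ with $V(F)=A\cup f_1\cup\dots\cup f_m$, in which $f_1$ has exactly two vertices outside $A$ and every later $f_i$ has at most one vertex outside $A\cup f_1\cup\dots\cup f_{i-1}$. The two vertices of $f_1\setminus A$ are the \emph{starters} of $A$.
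\end{definition}

If $A$ is good and $U\not\subseteq A$, then $\Delta(U)+|A\setminus U|\ge\Delta(U\cup A)\ge|A|+1$. Hence
\begin{equation}\label{eq:good}
\Delta(U)\ge|U\cap A|+1.
\end{equation}

\begin{definition}
A triple $(F,A,C)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(i)] $A$ and $C$ are disjoint good sets of size $\Delta(F)-1$, each equipped with a growth order.
\item[(ii)] Some starter of $A$ is not in $C$.
\item[(iii)] $\Delta(U)\ge2$ for every $U\subseteq V(F)$ with $|U|\ge2$.
\item[(iv)] There are $x\in A$ and $y\notin A$ such that $(A\setminus\{x\})\cup\{y\}$ is good.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:admissible}
There are admissible triples $(F_j,A_j,C_j)$ for $j\ge0$ such that $e(F_j)=2^j$ and $\Delta(F_j)=j+2$, and such that $F_{j+1}$ consists of two copies of $F_j$ identified along $A_j$.
\end{lemma}

\begin{proof}
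Let $F_0$ be a single edge, and let $A_0$ and $C_0$ be two different singletons in it. Every singleton is good, and the third vertex of the edge satisfies (ii). So this triple is admissible.

Now let $(F,A,C)$ be admissible with $\Delta(F)=k$, and let $u\notin C$ be a starter of $A$. Form $F'$ from two copies $F^1,F^2$ of $F$ by identifying the two copies of $A$. Superscripts will indicate the copy in which a vertex or a set lies. As $A$ is independent, $e(F')=2e(F)$ and $\Delta(F')=2k-(k-1)=k+1$. For $U\subseteq V(F')$, put $U_i=U\cap V(F^i)$. Then
\begin{equation}\label{eq:split}
\Delta(U)=\Delta(U_1)+\Delta(U_2)-|U\cap A|.
\end{equation}

We claim that $C^1\cup\{w^2\}$ is good for every $w\in V(F)\setminus A$. This set has size $k$. It meets $V(F^1)$ in $C^1$ and $V(F^2)$ in a single vertex, so it is independent. Let $U$ be a proper superset of it. If $U_1\ne C^1$, then $\Delta(U_1)\ge k$, while $\Delta(U_2)\ge|U\cap A|+1$ by \eqref{eq:good}. If $U_1=C^1$, then $\Delta(U_1)=k-1$ and $U\cap A=\emptyset$. In that case $|U_2|\ge2$, so $\Delta(U_2)\ge2$ by (iii). In both cases \eqref{eq:split} gives $\Delta(U)\ge k+1$, which proves the claim.

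Put $A'=C^1\cup\{u^2\}$ and $C'=C^2\cup\{u^1\}$. These sets are good by the claim and by symmetry. They are disjoint because $C\cap A=\emptyset$ and $u\notin A\cup C$. Applying the claim to the other starter of $A$ gives (iv).

To obtain a growth order for $A'$, list the edges of $F^1$ in the growth order of $C$, and then the edges of $F^2$ in the growth order of $A$. When the second list begins, all of $A$ has been covered and the starter $u^2$ lies in $A'$. So each edge of $F^2$ brings at most one new vertex. The set $C'$ is treated symmetrically, and (i) follows. Both starters of $A'$ lie in $V(F^1)$, which contains only one vertex of $C'$. This gives (ii).

Finally, (iii) is inherited if $U$ lies in one copy of $F$. Otherwise \eqref{eq:good} applies to both $U_1$ and $U_2$, and \eqref{eq:split} gives $\Delta(U)\ge|U\cap A|+2$.
\end{proof}

\subsection{Iteration}

We use the sunflower lemma of Erd\H{o}s and Rado \cite{ER}. It states that, for all $k$ and $m$, every sufficiently large family of $k$-element sets has $m$ members whose pairwise intersections are all equal. The following consequence holds in every uniformity.

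\begin{lemma}\label{lem:spread}
For every hypergraph $F$ and every $m\ge2$ there is $M$ with the following property. Let $\cF$ be a family of embeddings of $F$ in $\cH$ which agree on a set $A$. Suppose that $\cF$ contains no sunflower with $m$ members whose core properly contains $A$. Then each vertex of $\cH$ lies in $\varphi(V(F)\setminus A)$ for at most $M$ embeddings $\varphi\in\cF$.
\end{lemma}

\begin{proof}
Otherwise more than $M/v(F)$ members of $\cF$ agree on $A\cup\{x\}$ for some $x\notin A$. Apply the sunflower lemma to their graphs $\{(y,\varphi(y)):y\in V(F)\}$. If $M$ is large, we obtain $m\,v(F)^2$ embeddings and a set $U$ with $A\cup\{x\}\subseteq U\subsetneq V(F)$, such that any two of the embeddings agree exactly on $U$. Each vertex of $\cH$ lies in at most $v(F)$ of the sets $\varphi(V(F)\setminus U)$. So each of these sets meets at most $v(F)^2$ of them, itself included. We can therefore greedily choose $m$ which are pairwise disjoint, a contradiction.
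\end{proof}

The growth order lets us cut a sunflower to the right size at the cost of one vertex.

\begin{lemma}\label{lem:cut}
Let $(F,A,C)$ be admissible and let $e\ge3$. If there is a sunflower of $e$ embeddings of $F$ in $\cH$ with core $U\supsetneq A$, then $\cH$ contains an $(e+\Delta(F)+1,e)$-configuration.
\end{lemma}

\begin{proof}
If $e\le e(F)$, then the first $e$ edges in the growth order of $A$ span at most $|A|+e+1=e+\Delta(F)$ vertices. So assume that $e>e(F)$. Let $W=V(F)\setminus U$, and let $g$ be the number of edges of $F$ meeting $W$. As $A$ is good, $|W|-g=\Delta(F)-\Delta(U)\le0$. Hence $g\ge|W|\ge1$.

Start with one copy of $F$ from the sunflower, and add whole copies for as long as the number of edges stays at most $e$. Each of them adds $|W|$ vertices and $g$ edges, so the deficiency remains at most $\Delta(F)$. Suppose that $\rho$ edges are still missing, where $0<\rho<g$. From one further copy, take the first $\rho$ edges in the growth order which meet $W$. The set $A$ and all the skipped edges lie in $U$, so these $\rho$ edges contain at most $\rho+1$ vertices of $W$. The deficiency therefore increases by at most one.
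\end{proof}

\begin{lemma}\label{lem:count}
For all $e\ge3$ and $j\ge0$ there is $M\ge1$ with the following property. Let $\cH$ be an $n$-vertex $3$-graph with no $(e+j+3,e)$-configuration and at least $2pn^2$ edges, where $0<p\le1$ and $p^{2^j}n\ge M$. Then the following hold for every $0\le i\le j$.
\begin{itemize}
\item[(a)] Among the embeddings $\varphi$ of $F_i$ with a given restriction to $A_i$, at most $M$ are such that $\varphi(V(F_i)\setminus A_i)$ meets a given set of at most $v(F_i)$ vertices.
\item[(b)] There are at least $2p^{2^i}n^{i+2}$ embeddings of $F_i$ in $\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Delta(F_i)+1\le j+3$, part (a) follows from Lemmas~\ref{lem:spread} and~\ref{lem:cut} when $M$ is large.

We prove (b) by induction on $i$, the case $i=0$ being clear. Let $N_i$ be the number of embeddings of $F_i$, and suppose that (b) holds for some $i<j$. For each of the $n^{i+1}$ maps $\psi:A_i\to V(\cH)$, let $d(\psi)$ be the number of embeddings extending $\psi$. Two such embeddings whose images meet only in $\psi(A_i)$ form an embedding of $F_{i+1}$. By (a) and the Cauchy--Schwarz inequality,
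\[
N_{i+1}\ge\sum_\psi d(\psi)\big(d(\psi)-M\big)\ge\frac{N_i^2}{n^{i+1}}-MN_i\ge\frac{N_i^2}{2n^{i+1}}\ge2p^{2^{i+1}}n^{i+3}.
\]
The third inequality uses $N_i/n^{i+1}\ge2p^{2^i}n\ge2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from the second with $j=\lceil\log_2e\rceil-1$, since then $\lceil e/2^j\rceil=2$ and $2^{-j}>1/e$.

For the second, let $m=\lceil e/2^j\rceil\ge2$. Take $M$ from Lemma~\ref{lem:count}, put $p=(mM/n)^{2^{-j}}$, and let $n\ge mM$. Suppose that $\cH$ has $n$ vertices, at least $2pn^2$ edges and no $(e+m+j+1,e)$-configuration. Then Lemma~\ref{lem:count} applies. By (b), some $2mM$ embeddings of $F_j$ agree on $A_j$. By (a), we can greedily choose $m$ of them which form a sunflower with core $A_j$.

These copies are edge-disjoint, and together they have $m2^j\ge e$ edges. From each of them take an initial segment of the growth order, so that exactly $e$ edges are taken in all. A segment with $\rho$ edges has at most $\rho+1$ vertices outside $A_j$. The chosen edges therefore span at most $|A_j|+e+m=e+m+j+1$ vertices, a contradiction.
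\end{proof}

\section{Proofs of Theorems~\ref{thm:saving} and~\ref{thm:general}}\label{sec:general}

Fix $r\ge2$ and $\theta>0$, and recall that $\Delta_\theta(F)=v(F)-\theta e(F)$. For an $r$-graph $G$ and a set $W\subseteq V(G)$, the \emph{weight} of $W$ in $G$ is
\[
w_G(W)=|W|-\theta\,\big|\{f\in E(G):f\cap W\ne\emptyset\}\big|=\Delta_\theta(G)-\Delta_\theta(G-W).
\]
This is the amount by which $\Delta_\theta$ changes when we add one petal to a sunflower with core $V(G)\setminus W$.

\subsection{Construction of bridges}

The following hypergraphs will play the role of edges in our auxiliary graphs. The conditions on proper subsets are a strong form of the balancedness of rooted graphs in \cite{BC}.

\begin{definition}
Let $a>b>0$ be real numbers and let $q>p\ge0$ be integers. Let $G$ be an $r$-graph with a partition $V(G)=B\cup X\cup I\cup Y$, in which $B$ and $I$ may be empty. We call $B$ the \emph{base}, $X$ and $Y$ the \emph{ends}, and $X\cup I$ and $I\cup Y$ the \emph{arms}. We say that $G$ is a \emph{bridge of type $(a,b,p,q)$} if the following conditions hold.
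\begin{itemize}
\item[(B1)] Each end $S$ has weight $a$ in $G[B\cup S]$ and meets exactly $p$ edges of $G[B\cup S]$. Every proper subset of $S$ has weight at most $0$ in $G[B\cup S]$.
\item[(B2)] Each arm has weight $b$ in $G$ and meets exactly $q$ edges of $G$. Every proper subset of an arm has weight at most $0$ in $G$.
\end{itemize}
\end{definition}

A bridge is built from its base by adding an end and then the complementary arm. Thus
\begin{equation}\label{eq:total}
e(G)=e(G[B])+p+q,\qquad\Delta_\theta(G)=\Delta_\theta(G[B])+a+b.
\end{equation}
For a subset $Z$ of an end $S$, write $\sigma(Z)=w_{G[B\cup S]}(Z)$. If $W$ is a subset of the arm disjoint from $S$, then no edge of $G[B\cup S]$ meets $W$. Hence
\begin{equation}\label{eq:subadd}
w_G(Z\cup W)\le\sigma(Z)+w_G(W).
\end{equation}

Let $G$ be a bridge of type $(a,b,p,q)$, where $a/b$ is not an integer, and put $t=\lceil a/b\rceil\ge2$. We define its \emph{successor} $G'$ as follows. Take copies $G^1,\dots,G^{t+1}$ of $G$ with a common base $B$. For $1\le i\le t$, identify the copies of $Y$ in $G^i$ and $G^{i+1}$ if $i$ is odd, and the copies of $X$ if $i$ is even. We can then write
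\[
V(G^i)=B\cup S_{i-1}\cup I_i\cup S_i,
\]
where $S_0,S_1,\dots,S_{t+1}$ are alternately copies of $X$ and $Y$. Let $G'$ be the union of the $G^i$, with
\[
B'=B\cup S_0\cup S_{t+1},\qquad X'=I_1\cup S_1,\qquad Y'=S_t\cup I_{t+1},
\]
and let $I'$ consist of the remaining vertices. No edge meets both $S_0$ and $S_{t+1}$, so
\begin{equation}\label{eq:base}
e(G'[B'])=e(G[B])+2p,\qquad\Delta_\theta(G'[B'])=\Delta_\theta(G[B])+2a.
\end{equation}

\begin{lemma}\label{lem:successor}
The successor $G'$ is a bridge of type $(b,\,tb-a,\,q,\,tq-p)$.
\end{lemma}

\begin{proof}
We have $0<tb-a<b$ and $tq-p>q$. Since $t\ge2$, the edges of $G'[B'\cup X']$ which meet $X'$ are exactly the edges of $G^1$ which meet its arm $I_1\cup S_1$. So (B1) for $X'$ follows from (B2) for $G$, and likewise for $Y'$.

Reversing the chain exchanges the two arms of $G'$, and the definition of a bridge is symmetric in its ends. It therefore suffices to check (B2) for
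\[
P=I'\cup Y'=I_2\cup S_2\cup I_3\cup\dots\cup S_t\cup I_{t+1}.
\]
Starting from $G^1$, we obtain $G'$ by adding $t$ arms, and we obtain $G'-P$ by adding the end $S_{t+1}$. Hence $P$ has weight $tb-a$ and meets $tq-p$ edges.

Now let $W\subsetneq P$. For $2\le i\le t+1$, write $w_i=w_{G^i}$ and put
\[
\lambda_i=w_i\big(W\cap(S_{i-1}\cup I_i)\big),\qquad\rho_i=w_i\big(W\cap(I_i\cup S_i)\big).
\]
By (B2), each of these numbers equals $b$ if $W$ contains the corresponding arm, and is at most $0$ otherwise. Put $\sigma_i=\sigma(W\cap S_i)$, and note that $\sigma_1=\sigma_{t+1}=0$. An edge meeting $W$ belongs to exactly one $G^i$, unless it lies in some $B\cup S_i$, in which case it belongs to exactly two. The same is true of the vertices of $W$. Therefore
\begin{equation}\label{eq:sum}
w_{G'}(W)=\sum_{i=2}^{t+1}w_i\big(W\cap V(G^i)\big)-\sum_{i=2}^{t}\sigma_i.
\end{equation}
By \eqref{eq:subadd}, the $i$th term of the first sum is at most $\sigma_{i-1}+\rho_i$, and it is also at most $\sigma_i+\lambda_i$.

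Suppose first that $W$ contains none of $S_2,\dots,S_t$. Then every $\rho_i$ is at most $0$. Using the first of the two bounds for each term of \eqref{eq:sum} gives $w_{G'}(W)\le\sum_i\rho_i\le0$.

Suppose next that $S_h\subseteq W$ for some $2\le h\le t$, so that $\sigma_h=a$. Use the first bound for $i\le h$ and the second for $i>h$. Every $\sigma_i$ other than $\sigma_h$ cancels, and we get
\[
w_{G'}(W)\le\sum_{i=2}^h\rho_i+\sum_{i=h+1}^{t+1}\lambda_i-a.
\]
The $t$ arms which occur here cover $P$, so at least one of them is not contained in $W$. It follows that $w_{G'}(W)\le(t-1)b-a<0$.
\end{proof}

Repeatedly taking successors leads to the following sequences. Given an irrational $b\in(0,1)$, let $\eta_0=1$, $\eta_1=b$, $q_0=0$ and $q_1=1$. For $i\ge1$, let
\begin{equation}\label{eq:euclid}
t_i=\lceil\eta_{i-1}/\eta_i\rceil,\qquad\eta_{i+1}=t_i\eta_i-\eta_{i-1},\qquad q_{i+1}=t_iq_i-q_{i-1}.
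\end{equation}
By induction, $q_{i+1}>q_i$, the number $\eta_i-q_ib$ is an integer, and $0<\eta_{i+1}<\eta_i$. Here $\eta_{i+1}\ne0$ because $b$ is irrational. In particular, $\eta_{i-1}/\eta_i$ is never an integer.

\begin{lemma}\label{lem:series}
If $\kappa(b)>0$, then $\sum_{i\ge0}\eta_i\le2/\kappa(b)$.
\end{lemma}

\begin{proof}
The recurrences show that $q_{i+1}\eta_i-q_i\eta_{i+1}$ does not depend on $i$, so it equals $1$. As $\eta_{i+1}<\eta_i$, this gives $q_{i+1}-q_i\le1/\eta_i$. Consequently
\[
\eta_i-\eta_{i+1}\ge\|(q_{i+1}-q_i)b\|\ge\kappa(b)\,(q_{i+1}-q_i)^{-3/2}\ge\kappa(b)\,\eta_i^{3/2}.
\]
Hence $\kappa(b)\eta_i\le(\eta_i-\eta_{i+1})/\sqrt{\eta_i}\le2(\sqrt{\eta_i}-\sqrt{\eta_{i+1}})$, and the sum telescopes.
\end{proof}

\subsection{Iteration}

Fix $e\ge2$, and let $\cH$ be an $r$-graph on $n$ vertices.

\begin{definition}
Let $G$ be a bridge of type $(a,b,p,q)$, and let $\cF$ be a family of embeddings of $G$ in $\cH$ which agree on $B$. The family is \emph{$c$-rich} if $|\cF|\ge cn^{a+b}$ and its members have at most $n^a$ different restrictions to each end. It is \emph{degenerate} if it contains a sunflower with $e$ members whose core properly contains $B\cup X$ or $B\cup Y$.
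\end{definition}

\begin{lemma}\label{lem:step}
Let $G$ be a bridge with successor $G'$, let $0<c\le1$ and let $z\ge1$. There is $c'>0$ such that the following holds for large $n$. If $\cF$ is a $c$-rich family of embeddings of $G$ which is not degenerate, then there is a $c'$-rich family $\cF'$ of embeddings of $G'$ which agree with the members of $\cF$ on $B$. Moreover, for every set $Z$ of at most $z$ vertices of $\cH$, the common restriction of $\cF'$ to $B'$ extends to an embedding of $G'[B'\cup X']$ which maps $X'$ outside $Z$.
\end{lemma}

\begin{proof}
Let $G$ have type $(a,b,p,q)$ and put $t=\lceil a/b\rceil$. Discard members of $\cF$ until exactly $\lceil cn^{a+b}\rceil$ remain. Form a bipartite multigraph whose vertices are the restrictions of these embeddings to $X$ and to $Y$, in which each embedding is an edge joining its two restrictions. It has at most $2n^a$ vertices. Repeatedly delete vertices of degree less than $D=cn^b/4$. This leaves a multigraph $\Gamma$ with minimum degree at least $D$ and
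\[
\tfrac c2\,n^{a+b}\le e(\Gamma)\le2n^{a+b}.
\]

Let $u$ be a vertex of $\Gamma$. The \emph{new part} of an edge $\varphi$ at $u$ is the image under $\varphi$ of the arm disjoint from the end on which $u$ is defined. Since $\cF$ is not degenerate, Lemma~\ref{lem:spread} shows that each vertex of $\cH$ lies in the new parts of only $O(1)$ edges at $u$.

Call a walk of length $t+1$ in $\Gamma$ \emph{clean} if it starts on the side of $X$ and the new part of each edge avoids the images of all the earlier edges. A clean walk defines an embedding of $G'$, and different walks define different embeddings. The first edge can be chosen freely. For large $n$, there are at least $D-O(1)\ge D/2$ choices for each later edge. So there are at least $e(\Gamma)(D/2)^t$ clean walks.

Let $d(\cdot)$ denote degree in $\Gamma$. The sum of $d(u)d(u')$, over all $u$ on the side where the walks start and all $u'$ on the side where they finish, is $e(\Gamma)^2$. Hence there are $u$ and $u'$ which are joined by at least $d(u)d(u')(D/2)^t/e(\Gamma)$ clean walks. Independently choose uniformly random sets of $\lceil D\rceil$ edges at $u$ and $\lceil D\rceil$ edges at $u'$. Keep the clean walks from $u$ to $u'$ whose first edge lies in the first set and whose last edge lies in the second. For some outcome, the number of walks kept is at least
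\[
\frac{D^2(D/2)^t}{e(\Gamma)}\ge c'n^{b+(tb-a)},
\]
where $c'>0$ depends only on $c$ and $t$. Let $\cF'$ be the corresponding family of embeddings. Its members agree on $B'$. The restriction to $X'$ is determined by the first edge of the walk, and the restriction to $Y'$ by the last. So there are at most $\lceil D\rceil\le n^b$ restrictions to each end, and $\cF'$ is $c'$-rich.

For the last assertion, take an edge of $\Gamma$ at $u$ whose new part avoids both $Z$ and the image of $B'$. There are at least $D-O(1)>0$ such edges.
\end{proof}

We now combine the stages to obtain a subgraph with the required number of edges.

\begin{proposition}\label{prop:assemble}
Let $G$ be a bridge of type $(1,b,0,s)$ whose base $B$ spans no edge, where $\kappa(b)>0$, and let $c>0$. Suppose that $n$ is large and that there is a $c$-rich family of embeddings of $G$ in $\cH$. Then $\cH$ has a subgraph $F$, containing the common image of $B$, such that
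\[
e-s<e(F)\le e\qquad\text{and}\qquad\Delta_\theta(F)\le|B|+12/\kappa(b).
\]
\end{proposition}

\begin{proof}
If $e<s$, take $F$ to be the image of $B$. So assume that $e\ge s$. We use the sequences \eqref{eq:euclid}, and we put $\Phi=\sum_{i\ge0}\eta_i$. By Lemma~\ref{lem:series}, it suffices to achieve $\Delta_\theta(F)\le|B|+6\Phi$.

Let $G_1=G$, and let $G_{i+1}$ be the successor of $G_i$. By Lemma~\ref{lem:successor}, $G_i$ has type $(\eta_{i-1},\eta_i,sq_{i-1},sq_i)$. Let $B_i$ be its base, regarded as an induced subgraph. By \eqref{eq:total} and \eqref{eq:base},
\[
\Delta_\theta(B_i)\le\Delta_\theta(G_i)=|B|+2(\eta_0+\dots+\eta_{i-2})+\eta_{i-1}+\eta_i\le|B|+2\Phi.
\]
The numbers $e(G_i)$ are strictly increasing and $e(G_1)=s$. Let $\ell$ be the largest index with $e(G_\ell)\le e$.

Let $\cF_1$ be the given family. Apply Lemma~\ref{lem:step} repeatedly, with $z=\theta e+|B|+6\Phi$, to obtain rich families $\cF_2,\cF_3,\dots$ for $G_2,G_3,\dots$. We stop at the first index $i$ such that $\cF_i$ is degenerate or $i=\ell+1$. The number of steps is bounded, so they can all be carried out when $n$ is large. The bases $B_1\subseteq\dots\subseteq B_i$ are embedded compatibly, and we identify them with their images.

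We first find a subgraph $F^*\supseteq B_i$ with $\Delta_\theta(F^*)\le|B|+2\Phi$ and nearly $e$ edges.

\smallskip
\noindent\emph{Case 1: $i\le\ell$.} Then $\cF_i$ is degenerate. Let $W$ be the complement of the core of a sunflower which witnesses this. It is a nonempty proper subset of an arm, so $w_{G_i}(W)\le0$. In particular $W$ meets at least one edge, and it meets at most $sq_i$ edges. Start with one copy of $G_i$ from the sunflower, and add further copies for as long as the number of edges stays at most $e$. This never increases $\Delta_\theta$, and it gives a subgraph $F^*$ with $0\le e-e(F^*)<sq_i$.

\smallskip
\noindent\emph{Case 2: $i=\ell+1$.} Take $F^*=B_i$. Then $e(F^*)=e(B_\ell)+2sq_{\ell-1}\le e(G_\ell)\le e$, while $e<e(G_i)<e(F^*)+2sq_i$. So $0\le e-e(F^*)<2sq_i$.

\smallskip
If $i=1$, we are in Case 1 and can take $F=F^*$. Otherwise we fill the remaining gap using the last assertion of Lemma~\ref{lem:step}. For each $1\le h<i$, it allows us to attach to $B_{h+1}$ a copy of an end of $G_{h+1}$ on new vertices, provided that the current subgraph has at most $z$ vertices. Call such a copy an \emph{$h$-block}. It adds $sq_h$ edges and increases $\Delta_\theta$ by $\eta_h$.

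For $h=i-1,i-2,\dots,1$ in turn, attach as many $h$-blocks as possible without exceeding $e$ edges. When we reach $h$, fewer than $2sq_{h+1}\le2t_hsq_h$ edges are missing, so we use fewer than $2t_h$ of the $h$-blocks. The total increase in $\Delta_\theta$ is therefore at most
\[
\sum_{h\ge1}2t_h\eta_h=2\sum_{h\ge1}(\eta_{h-1}+\eta_{h+1})\le4\Phi.
\]
Throughout the process we have at most $e$ edges and $\Delta_\theta\le|B|+6\Phi$, so the number of vertices never exceeds $z$. At the end, fewer than $sq_1=s$ edges are missing.
\end{proof}

It remains to supply the first bridge. For Theorem~\ref{thm:general}, a single edge is enough.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\theta=r-\alpha$, $k=\lfloor\alpha\rfloor$ and $b=\alpha-k$. Then $1\le k\le r-1$ and $\kappa(b)=\kappa(\alpha)>0$. Let $G$ be a single edge, partitioned so that $|B|=k-1$, $|X|=|Y|=1$ and $|I|=r-k-1$. Each arm has weight $r-k-\theta=b$, and each nonempty proper subset of an arm has weight at most $b-1<0$. The base together with one end spans no edge. So $G$ is a bridge of type $(1,b,0,1)$.

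Let $\cH$ have $n$ vertices and at least $n^\alpha$ edges. By the pigeonhole principle, at least $n^{\alpha-k+1}=n^{1+b}$ embeddings of $G$ agree on $B$, and these form a $1$-rich family. For large $n$, Proposition~\ref{prop:assemble} gives a subgraph with exactly $e$ edges and at most $(r-\alpha)e+k-1+12/\kappa(\alpha)$ vertices.
\end{proof}

When $r=3$ and $\alpha=2-\eps$, the constant in Theorem~\ref{thm:general} is at least $12/\eps$. To bring it down to about $\log_2(1/\eps)$, we start from the hypergraph $F_j$ of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:saving}]
Put $\theta=1+\eps$, $s=2^j$ and $b=1-s\eps$. Then $\kappa(b)=\kappa>0$ and $0<b<1$. Let $x\in A_j$ and $y\notin A_j$ be given by condition (iv) for $F_j$. Partition $V(F_j)$ by taking $B=A_j\setminus\{x\}$, $X=\{x\}$ and $Y=\{y\}$, with the remaining vertices in $I$. Then $|B|=j$.

Both $B\cup X$ and $B\cup Y$ are good, and in particular independent. So (B1) holds with $a=1$ and $p=0$. Each arm has $s+1$ vertices and meets all $s$ edges, so its weight is $s+1-\theta s=b$. If $W$ is a proper subset of an arm, then its complement $U$ properly contains one of the two good sets, so $\Delta(U)\ge\Delta(F_j)$. This means that $W$ meets at least $|W|$ edges, and therefore has weight at most $0$. Thus $F_j$ is a bridge of type $(1,b,0,s)$.

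Let $n$ be large, and let $\cH$ have $n$ vertices and at least $n^{2-\eps}$ edges. Since $v\ge e+j+3$, we may assume that $\cH$ has no $(e+j+3,e)$-configuration. Lemma~\ref{lem:count} applies with $p=n^{-\eps}/2$, because $p^sn=2^{-s}n^b$ tends to infinity. By part (b) and the pigeonhole principle, there is a family $\cF$ of at least $2^{1-s}n^{1+b}$ embeddings of $F_j$ which agree on $B$. This family is $2^{1-s}$-rich. Proposition~\ref{prop:assemble} gives a subgraph $F$ which contains the image of $B$ and satisfies
\[
e(F)=e-\rho,\qquad v(F)\le(1+\eps)(e-\rho)+j+12/\kappa
\]
for some $0\le\rho<s$.

By Lemma~\ref{lem:count}(a), only $O(1)$ members of $\cF$ map $x$ to a given vertex and use another given vertex outside the image of $B$. Hence any one vertex outside the image of $B$ is used by $O(n)$ members of $\cF$. As $v(F)$ is bounded and $b>0$, the image of some member of $\cF$ meets $F$ only in the image of $B$. Add to $F$ the first $\rho$ edges of this copy, in the growth order of $A_j$. They are new edges, and they contain at most $\rho+2$ vertices outside $B$. We obtain exactly $e$ edges on at most $(1+\eps)e+j+2+12/\kappa$ vertices.
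\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:most}]
The lower bound is \eqref{eq:lower}. Put $\tau=\gamma/(6r)$ and $K=r+1+12/\tau$. For each $v$ consider the interval
\[
J_v=\Big(r-\frac{v-K+1}{e},\ r-\frac{v-K}{e}\Big).
\]
Its left endpoint is larger than $1$, and its right endpoint is at most $\frac{re-v}{e-1}+\frac Ke$. If the right endpoint is at least $r$, the upper bound is trivial. The remaining intervals are disjoint, have length $1/e$ and lie in $(1,r)$. The set of $\alpha\in(1,r)$ with $\kappa(\alpha)<\tau$ has measure less than $\gamma$. So all but at most $\gamma e$ of these intervals contain some $\alpha$ with $\kappa(\alpha)\ge\tau$. For such an $\alpha\in J_v$ we have $v\ge(r-\alpha)e+r+12/\kappa(\alpha)$, and Theorem~\ref{thm:general} gives $f_r(n,v,e)=O(n^\alpha)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

No different choice of gluing sets can improve the deficiency in the first bound of Theorem~\ref{thm:main}. To make this precise, call a set $U\subseteq V(F)$ \emph{closed} if $\Delta(U')>\Delta(U)$ for every $U'\supsetneq U$. Good sets are closed. Consider the property that
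\begin{equation}\label{eq:barrier}
e(F[W])\le2^{\Delta(W)-2}\qquad\text{for all }W\subseteq V(F).
\end{equation}
A single edge has this property. Suppose that $F^1$ and $F^2$ have it, and that $F$ is formed by gluing them along a common induced subgraph whose vertex set $U$ is closed in both. Let $W\subseteq V(F)$ be contained in neither $V(F^1)$ nor $V(F^2)$, and put $W_i=W\cap V(F^i)$. As $\Delta$ is submodular,
\[
\Delta(W_i)-\Delta(W\cap U)\ge\Delta(W_i\cup U)-\Delta(U)\ge1.
\]
So $\Delta(W)=\Delta(W_1)+\Delta(W_2)-\Delta(W\cap U)$ exceeds both $\Delta(W_1)$ and $\Delta(W_2)$, and \eqref{eq:barrier} holds for $F$. Thus, in any $3$-graph built from single edges by such gluings, every $e$ edges span at least $e+\lceil\log_2e\rceil+2$ vertices. In particular, these gluings never produce a $(9,5)$-configuration, which is the first case of Conjecture~\ref{conj:GL} not covered by Theorem~\ref{thm:main}.

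The proof of Theorem~\ref{thm:general} uses $\kappa(\alpha)$ only to bound $\sum_i\eta_i$. It therefore gives a bounded error term for every irrational $\alpha$ for which this series converges. We do not know whether the error term is bounded for every irrational $\alpha$. For graphs, the bound cannot be uniform in $\alpha$: any $e$ edges span at least $\sqrt{2e}$ vertices, whereas $(2-\alpha)e<1$ when $\alpha$ is close to $2$. For $3$-graphs, a bound which is uniform over $1<\alpha<2$ would prove Conjecture~\ref{conj:GL} with $4$ replaced by an absolute constant.

\end{document}
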